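\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\def\er{{\mathbb R}}
\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\conv{\mathrm{conv}}
\def\vol{\mathrm{vol}}
\def\ch{\mathrm{ch}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The exact range of the convex hull bound for canonical processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lata{\l}a showed that under a $4+\delta$ moment condition the convex hull bound for canonical processes can be reversed on linear images of $\ell_q^n$-balls, $q\geq 2$. We extend this theorem to all moments of order $r>2$, with the optimal dependence on the dimension and on $\delta$, and to $1<q<2$ for subexponential variables. For i.i.d. variables and every $1\leq q\leq\infty$ we find a necessary and sufficient condition for a dimension-free estimate. We also determine the optimal loss for arbitrary symmetric index sets.
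\end{abstract}

\section{Statement of the problem}

Let $X_1,\ldots,X_n$ be independent nondegenerate mean zero r.v's, $X=(X_1,\ldots,X_n)$ and $X_t=\langle t,X\rangle$. All index sets $T\subset\er^n$ below are nonempty, bounded and symmetric. For such $T$ and countable $S\subset\er^n$ put
\[
b_X(T):=\Ex\sup_{t\in T}X_t,\qquad
M_X(S):=\inf_{u>0}\Big[u+\sum_{s\in S}\Ex|X_s|I_{\{|X_s|\geq u\}}\Big].
\]
The convex hull bound is the elementary inequality
\[
b_X(T)\leq \ch_X(T):=\inf\{M_X(S)\colon\ T\subset\overline{\conv}(S\cup -S)\}.
\]

It can be reversed for all $T$ if the $X_i$ are symmetric exponential \cite{Ta}, are random signs \cite{BeLa}, or satisfy two-sided conditions on the growth of moments \cite{LaTk}. A recent preprint of Hu, Wang and Wu \cite{HWW} covers all symmetric variables with log-concave tails. For heavy tails the main theorem of Lata{\l}a \cite{La} states that if
\begin{equation}\label{eq:4+}
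\|X_i\|_r\leq\lambda\|X_i\|_2<\infty\quad\mbox{for some }r\in(4,8]\mbox{ and all }i,
\end{equation}
then every set $T=AB_q^n$, $2\leq q\leq\infty$, lies in the convex hull of a set $S$ with $|S|\leq 10n^2$ and $M_X(S)\lesssim_{r,\lambda}b_X(T)$. Two negative results are known: for stable variables and $T=B_2^n$ \cite{La}, and for heavy-tailed Weibull variables and certain random sets $T$ (Hu and Wang \cite{HW}).

\medskip
\noindent\textbf{Main question.} \textit{For a given $q\in[1,\infty]$, which variables satisfy $\ch_X(T)\lesssim b_X(T)$ for all linear images $T$ of $B_q^n$? How large can $\ch_X(T)/b_X(T)$ be if only $r$ moments are available?}
\medskip

For i.i.d. copies of a variable $\xi$ we answer the first part completely. By Theorem \ref{thm:iid} the following conditions are necessary and sufficient.
\begin{center}
\begin{tabular}{l|l}
$2\leq q\leq\infty$ & $\Ex|\xi|^{4+\delta}<\infty$ for some $\delta>0$\\
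$1<q<2$ & $\Ex e^{\delta|\xi|}<\infty$ for some $\delta>0$\\
$q=1$ (all sets) & $\|\xi\|_v\leq\alpha\frac{v}{v'}\|\xi\|_{v'}<\infty$ for some $\alpha$ and all $v\geq v'\geq2$
\end{tabular}
\end{center}
For the second part we relax \eqref{eq:4+} to the weak moment condition
\begin{equation}\label{eq:weak}
\Pr(|X_i|>\lambda t\,\Ex|X_i|)\leq t^{-r}\quad\mbox{for all }t>0\mbox{ and all }i,
\end{equation}
where now $r\in(2,8]$. By H\"older's and Chebyshev's inequalities \eqref{eq:4+} implies \eqref{eq:weak} with $\lambda^3$ in place of $\lambda$. Define
\[
\kappa_r(n):=\begin{cases}
n^{2/r-1/2}, & 2<r<4,\\
\big(r-4+\frac{\log\log n}{\log n}\big)^{-1/2}, & 4\leq r\leq 8.
\end{cases}
\]
We show that under \eqref{eq:weak} the largest value of $\ch_X(T)/b_X(T)$ is of order $\kappa_r(n)$ for $T=AB_q^n$, $q\geq2$, and of order $\kappa_r(n)\sqrt{n/\log n}$ for arbitrary $T$.

\begin{rem}
In the table, sufficiency in the first line is Lata{\l}a's theorem, and in the last line it follows from \cite{HWW} and \cite{LaTk}. This is our only use of \cite{HWW}. In the middle line an infinite set $S$ is easily obtained from \cite{Ta}, and our contribution is a set with $|S|\leq10n^2$. The three necessity statements appear to be new.
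\end{rem}

\noindent\textbf{Notation.} By $c,C$ we denote positive absolute constants, not necessarily the same in different places. We write $f\lesssim g$ for $f\leq Cg$ and $f\sim g$ for a two-sided bound. Dependence on parameters is shown as in $C(r)$ or $\lesssim_r$. \emph{All constants depending on $r$ may be chosen uniformly for $r\in[4,8]$.} We assume that $n\geq16$. The Euclidean norm is $|x|$, the H\"older conjugate of $q$ is always $p$, and $h_T(x):=\sup_{t\in T}\langle t,x\rangle$. The vectors $\varepsilon$, $G$, $Z$ have i.i.d. coordinates which are, respectively, random signs, standard Gaussian, and symmetric with $\Pr(|Z_i|>t)=e^{-t}$.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:tools} contains reductions and the tools for lower bounds. The extensions of Lata{\l}a's theorem are Theorem \ref{thm:q2} in Section \ref{sec:q2} and Theorem \ref{thm:q12} in Section \ref{sec:q12}; each is followed by a proof of its optimality. Arbitrary sets are treated in Section \ref{sec:all} and the i.i.d. characterization in Section \ref{sec:iid}. The last section lists remaining problems.

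\section{Reductions and admissible sequences}\label{sec:tools}

Let $\phi(x):=(|x|-1)_+$ and $N_X(S):=\inf\{u>0\colon \sum_{s\in S}\Ex\phi(X_s/u)\leq1\}$. Since $(|x|-u)_+\leq|x|I_{\{|x|\geq u\}}\leq2(|x|-u/2)_+$ and $\phi$ is convex,
\[
N_X(S)\leq M_X(S)\leq4N_X(S),\qquad N_X(S\cup S')\leq N_X(S)+N_X(S').
\]
The inequality $\phi(x)\leq|x|^k$, $k\geq1$, gives
\begin{equation}\label{eq:Nmom}
N_X(S)\leq e\max_{s\in S}\|X_s\|_k\ \mbox{ if }|S|\leq e^k,\qquad
N_X(\{s_j\}_{j\geq1})\leq e^2\sup_j\|X_{s_j}\|_{\log(e+j)}.
\end{equation}

By the usual symmetrization, passing from $(X_i)$ to $(\varepsilon_iX_i)$ changes $N_X$ and $b_X$ by a factor of at most $2$. Our classes of index sets are invariant under diagonal maps. \emph{So in all proofs the $X_i$ are symmetric and $\Ex|X_i|=1$.}

For an integrable $\xi$ let $\xi^*$ be the nonincreasing rearrangement of $|\xi|$ on $(0,1]$ and
\[
Q_\xi(\theta):=\frac1\theta\int_0^\theta\xi^*(t)\,dt.
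\]
Then $Q_\xi$ is nonincreasing, $\theta Q_\xi(\theta)$ is nondecreasing, and $\xi^*(\theta)\leq Q_\xi(\theta)\leq\theta^{-1/v}\|\xi\|_v$ for $v\geq1$. For vectors with independent symmetric coordinates write $Y\preceq X$ if $Q_{Y_i}\leq Q_{X_i}$ for all $i$. The Hardy--Littlewood--P\'olya inequality, applied to one coordinate at a time, then shows that $\Ex F(Y)\leq\Ex F(X)$ for all convex $F\geq0$. In particular $N_Y\leq N_X$ and $b_Y\leq b_X$. Note that $\varepsilon\preceq X$.

For an $n\times m$ matrix $A$ and $q>1$ put $\sigma(A):=(\sum_j|Ae_j|^p)^{1/p}$. By Jensen's and Khintchine's inequalities,
\begin{equation}\label{eq:sigma}
b_X(AB_q^m)=\Ex\|A^TX\|_p\geq\Big(\sum_j(\Ex|X_{Ae_j}|)^p\Big)^{1/p}\gtrsim\sigma(A).
\end{equation}
If $\sigma(A)=1$, let $\Theta_A$ be the random vector equal to each of $\pm Ae_j/|Ae_j|$ with probability $|Ae_j|^p/2$. Then
\begin{equation}\label{eq:theta}
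h_{AB_q^m}(x)=\|\langle\Theta_A,x\rangle\|_p.
\end{equation}

We call a sequence $(s_j)_{j\geq1}$ in $\er^n$ \emph{admissible} if $\sum_j\Ex\phi(X_{s_j})\leq1$ and $\Ex\phi(X_{s_j})\leq1/j$ for all $j$. Any $S$ with $N_X(S)<1$ can be listed in this way: majorize the numbers $\Ex\phi(X_s)$ by positive numbers with sum $1$, sort those, and append zero vectors if $S$ is finite. Consequently,
\begin{equation}\label{eq:test}
\ch_X(T)\geq\inf_{(s_j)\ \mathrm{admissible}}\ \sup\{h_T(x)\colon\ |\langle s_j,x\rangle|\leq1\mbox{ for all }j\}.
\end{equation}
Let $s^*(1)\geq s^*(2)\geq\ldots$ be the moduli of the coordinates $s(i)$ of $s$, followed by zeros.

\begin{lem}\label{lem:adm}
Let the $X_i$ be i.i.d., $Q=Q_{X_1}$, $\theta\in(0,1]$, and let $(s_j)$ be admissible. Then\\
i) $s_j\in C(B_1^n+(\log ej)^{-1/2}B_2^n)$;\\
ii) at most $\Ex\phi(X_{s_j})/(2\theta)$ coordinates of $s_j$ exceed $5/Q(\theta)$ in modulus, and in particular $s_j^*(i)\leq5/Q(1/(ij))$;\\
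iii) $\sum_{i\leq m}s_j^*(i)\leq2/Q(\theta)$ whenever $(2/\theta)^m\leq j$.
\end{lem}

\begin{proof}
Let $K(s,t):=\inf\{\|s'\|_1+t|s''|\colon s=s'+s''\}$. Montgomery-Smith \cite{MS} proved that $\Pr(\varepsilon_s\geq K(s,t)/C_0)\geq C_0^{-1}e^{-C_0t^2}$ for all $t>0$ and an absolute constant $C_0$. Take $t^2=\log(ej)/C_0$. Since $\Ex\phi(\varepsilon_{s_j})\leq1/j$, we get $K(s_j,t)\leq C_0(1+eC_0)$, which gives i).

Let the $Y_i$ be independent, equal to each of $\pm Q(\theta)$ with probability $\theta/2$ and to $0$ otherwise. Then $Y\preceq X$. Suppose that $l$ coordinates of $s_j$ exceed $5/Q(\theta)$ in modulus. Conditioning on the support of $Y$ and using Jensen's inequality, we get
\[
1\geq\Ex\phi(X_{s_j})\geq4(1-(1-\theta)^l)\geq2\min\{1,\theta l\},
\]
and ii) follows. In iii) we may assume that $m\leq n$, and then
\[
\frac1j\geq\Ex\phi\Big(\sum_{i\leq m}s_j^*(i)Y_i\Big)\geq\Big(\frac\theta2\Big)^m\Big(Q(\theta)\sum_{i\leq m}s_j^*(i)-1\Big).\qedhere
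\]
\end{proof}

The next lemma is a variant of an argument of Gluskin \cite{Gl}. Put
\[
w_k(j):=k/j\ \mbox{ for }j\leq k,\qquad w_k(j):=\min\{k,\log(ej/k)\}^{-1/2}\ \mbox{ for }j>k.
\]

\begin{lem}\label{lem:gauss}
If $z_j\in\er^k$ and $|z_j|\leq w_k(j)$ for $j\geq1$, then the set
\[
W:=\Big\{y\in\er^k\colon\ \|y\|_1\geq ck,\ |y|\leq C\sqrt k,\ \sup_j|\langle z_j,y\rangle|\leq C\Big\}
\]
has volume at least $e^{-4k}$.
\end{lem}

\begin{proof}
Let $J:=\{j\colon\log(ej/k)\leq k\}$. By \v{S}id\'ak's inequality \cite{Si}, the Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Hence
\[
\Pr\Big(\max_{j\in J}|\langle z_j,G\rangle|\leq2\Big)\geq\prod_{j\leq k}\frac{j}{2k}\prod_{j>k}\Big(1-\frac{k^2}{e^2j^2}\Big)\geq e^{-3k}.
\]
Moreover $\Pr(\|G\|_1<ck)\leq(2ec)^k$ and $\Pr(|G|>C\sqrt k)\leq2^{k/2}e^{-C^2k/4}$, and both bounds are below $e^{-3k}/4$ for suitable $c,C$. For $j\notin J$ we have $|z_j|\leq k^{-1/2}$, so these constraints follow from $|y|\leq C\sqrt k$. Thus $\vol(W)\geq\Pr(G\in W)\geq e^{-3k}/2$.
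\end{proof}

\section{Case I. Ellipsoids and $\ell_q^n$-balls, $2\leq q\leq\infty$}\label{sec:q2}

\subsection{Weak moment condition}

As in \cite{La}, we use a random rotation of the polytope of Kochol \cite{Ko}. We estimate its vertices by the Fuk--Nagaev inequality.

\begin{lem}\label{lem:FN}
Under \eqref{eq:weak}, for $s\neq0$,
\[
\Ex\phi(X_s)\lesssim_{r,\lambda}\|s\|_r^r+|s|^2\exp(-c(r,\lambda)/|s|^2)\lesssim_{r,\lambda}|s|^r.
\]
\end{lem}

\begin{proof}
For independent centered $Y_i$ and $u>0$ we have, by \cite[Corollary 1.8]{Na},
\[
\Pr\Big(\Big|\sum Y_i\Big|\geq u\Big)\leq Cu^{-9}\sum\Ex|Y_i|^9+2\exp\Big(-cu^2\big/\sum\Ex Y_i^2\Big).
\]
Take $Y_i=s_iX_iI_{\{|s_iX_i|\leq u\}}$. Condition \eqref{eq:weak} gives $\Pr(Y_i\neq s_iX_i)\leq|\lambda s_i/u|^r$, $\Ex|Y_i|^9\leq9|\lambda s_i|^ru^{9-r}$ and $\Ex X_i^2\leq\lambda^2r/(r-2)$. Therefore
\[
\Pr(|X_s|\geq u)\leq C\lambda^r\|s\|_r^ru^{-r}+2\exp(-c(r,\lambda)u^2/|s|^2),
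\]
and it remains to integrate over $u\geq1$.
\end{proof}

\begin{lem}\label{lem:block}
Assume \eqref{eq:weak}. Let $E\subset\er^n$ be a subspace of dimension $d\geq1$, $0<\tau\leq1$ and $0<\rho\leq c(r,\lambda)\sqrt\tau$. There is a set $S\subset E$ such that $|S|\leq5d^{1+\tau}$,
\[
\rho|P_Ex|\leq\sqrt{8d}\max_{s\in S}|\langle s,x\rangle|\ \mbox{ for all }x,\qquad
\sum_{s\in S}\Ex\phi(X_s)\lesssim_{r,\lambda}\rho^rd^{2+\tau-r/2}+\frac{\rho^2}{d}.
\]
\end{lem}

\begin{proof}
Let $k:=1+\lfloor\tau\log_5d\rfloor\leq d$ and split $E$ into $\lceil d/k\rceil\leq\min\{d,2d/k\}$ orthogonal subspaces of dimension at most $k$. In the unit sphere of each choose a $\frac12$-net with at most $5^k\leq5d^\tau$ points. Multiply the union of the nets by $\rho/\sqrt k$, apply a uniformly distributed orthogonal map of $E$, and call the result $S$.

The projection of $x$ onto each rotated subspace has length at most $2\sqrt k\rho^{-1}\max_{s\in S}|\langle s,x\rangle|$, which gives the first inequality. For each point $s$ of $S$ the mean of $\|s\|_r^r$ is at most
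\[
C\rho^rd^{-r/2}\sum_{i\leq n}|P_Ee_i|^r\leq C\rho^rd^{1-r/2}.
\]
Also $|s|^2=\rho^2/k$, and the exponential factor in Lemma \ref{lem:FN} is at most $d^{-3}$ by the assumption on $\rho$. So the second inequality holds on average, and hence for some rotation.
\end{proof}

We can now prove the first extension of Lata{\l}a's theorem.

\begin{thm}\label{thm:q2}
Let $X_1,\ldots,X_n$ be independent, centered and satisfy \eqref{eq:weak} with $2<r\leq8$. For every $2\leq q\leq\infty$ and every $n\times m$ matrix $A$, the set $T=AB_q^m$ is contained in $\conv(S)$ for some $S$ with $|S|\leq10n^2$ and
\[
M_X(S)\lesssim_{r,\lambda}\kappa_r(n)\,b_X(T).
\]
In particular $M_X(S)\leq C(\lambda)(r-4)^{-1/2}b_X(T)$ for $r>4$.
\end{thm}

\begin{proof}
Normalize so that $\sigma(A)=1$. Then $b_X(T)\gtrsim1$ by \eqref{eq:sigma}. Since $p\leq2$, \eqref{eq:theta} gives
\[
h_T(x)^2\leq\Ex\langle\Theta_A,x\rangle^2=\sum_{i\leq n}\alpha_i\langle f_i,x\rangle^2,
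\]
where $(f_i)$ is an orthonormal basis, $\alpha_1\geq\ldots\geq\alpha_n\geq0$ and $\sum\alpha_i=1$. For $1\leq2^l\leq n$ let $E_l$ be the span of the $f_i$ with $2^l\leq i<2^{l+1}$. Its dimension $d_l$ equals $2^l$, except that the last one may be smaller. Apply Lemma \ref{lem:block} to all $E_l$ with common $\tau,\rho$ and let $S'$ be the union of the resulting sets. As $\sum_l2^l\alpha_{2^l}\leq2$,
\[
h_T(x)^2\leq\sum_l\alpha_{2^l}|P_{E_l}x|^2\leq16\rho^{-2}\max_{s\in S'}\langle s,x\rangle^2.
\]
So $T\subset\conv(S)$ for $S:=4\rho^{-1}(S'\cup-S')$, and $|S|\leq10n^{1+\tau}$. With $\Delta:=\sum_ld_l^{2+\tau-r/2}$ we have $\sum_{s\in S'}\Ex\phi(X_s)\lesssim_{r,\lambda}\rho^r\Delta+\rho^2$. The choice $\rho=c(r,\lambda)\min\{\sqrt\tau,\Delta^{-1/r}\}$ gives $N_X(S')\leq1$, and thus
\[
M_X(S)\lesssim_{r,\lambda}\tau^{-1/2}+\Delta^{1/r}.
\]
For $r<4$ take $\tau=1/\log n$, so that $\Delta\lesssim_rn^{2-r/2}$. For $r\geq4$ take the larger of $\tau=(r-4)/4$ and $\tau=\log\log n/(2\log n)$. In the first case $\Delta\lesssim1/\tau$ and in the second $\Delta\lesssim(\log n)^{3/2}$. In both $\Delta^{1/r}\lesssim\tau^{-1/2}\sim\kappa_r(n)$.
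\end{proof}

\subsection{Pareto variables}

By a Pareto variable of order $r$ we mean a symmetric $\xi$ with $\xi^*(\theta)=\frac{r-1}r\theta^{-1/r}$. It satisfies \eqref{eq:weak} with $\lambda=1$, and $Q_\xi(\theta)=\theta^{-1/r}$.

\begin{prop}\label{prop:pareto}
If the $X_i$ are Pareto of order $r\in(2,8]$ and $2\leq q\leq\infty$, then
$\ch_X(B_q^n)\gtrsim_r\kappa_r(n)\,b_X(B_q^n)$.
\end{prop}

\begin{proof}
Let $(s_j)$ be admissible and $\kappa=\kappa_r(n)$. We claim that
\begin{equation}\label{eq:pareto}
|s_j|\lesssim_r\min\{n^{1/2-1/r}j^{-1/r},(\log ej)^{-1/2}\}\lesssim\kappa^{-1}w_n(j).
\end{equation}
Lemma \ref{lem:adm} ii) gives $s_j^*(i)\leq5(ij)^{-1/r}$, and $cG\preceq X$ gives $\Ex\phi(c|s_j|G_1)\leq1/j$. These imply the first inequality.

For the second put $z=j/n$. If $r<4$, the first term of the minimum is $\kappa^{-1}z^{-1/r}$, which suffices. Let $r=4+\delta\geq4$, so that $\kappa\leq\sqrt{\log n}$. If $z\leq1$, the second term is at most $z^{-1}(\log n)^{-1/2}$. If $1<z\leq n^\delta\log^{16}n$, then $\log(ez)\lesssim\kappa^{-2}\log n$, and the second term again suffices. For larger $z$ the first term equals $(n^{\delta/2}/z)^{1/r}\leq z^{-1/16}/\log n$. This proves \eqref{eq:pareto}.

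Lemma \ref{lem:gauss} now yields $x$ with $\sup_j|\langle s_j,x\rangle|\leq1$ and $\|x\|_p\geq n^{1/p-1}\|x\|_1\gtrsim_r\kappa n^{1/p}$. Since $b_X(B_q^n)\leq n^{1/p}\|X_1\|_2$, we conclude by \eqref{eq:test}.
\end{proof}

\subsection{Necessity of $4+\delta$ moments}

For a law with irregular tails, sparse vectors $s$ may have much smaller $\Ex\phi(X_s)$ than flat ones. We therefore use a Euclidean ball in a subspace that is almost orthogonal to all sparse vectors.

\begin{prop}\label{prop:nec4}
Let the $X_i$ be i.i.d. copies of a centered nondegenerate $\xi$. If $\ch_X(T)\leq Db_X(T)$ for all $k\leq n$ and all $T=AB_2^k\subset\er^n$, then $\Ex|\xi|^{4+\delta}<\infty$ for some $\delta>0$.
\end{prop}

\begin{proof}
Let $(s_j)$ be admissible, $Q=Q_\xi$, $\theta\in[n^{-3},1]$ and $k\leq n$. By Lemma \ref{lem:adm} ii) and the monotonicity properties of $Q$,
\begin{equation}\label{eq:smallj}
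s_j^*(i)\leq\frac5{Q(\theta)}\Big(1+\frac1{\theta ij}\Big),\qquad
|s_j|\lesssim\frac1{Q(\theta)}\Big(\sqrt n+\frac1{\theta j}\Big).
\end{equation}
Part iii) with $m=\lfloor\log j/(4\log n)\rfloor$ gives
\begin{equation}\label{eq:largej}
|s_j|\leq\frac2{Q(\theta)}\Big(1+\frac{\sqrt n}m\Big)\lesssim\frac{\sqrt n\log n}{Q(\theta)}\,w_k(j)\quad\mbox{for }j\geq n^4.
\end{equation}

We first show that $\xi\in L_2$. For $\theta=n^{-3/2}$ and $k=n$, \eqref{eq:smallj} shows that the final bound in \eqref{eq:largej} holds for all $j$. By Lemma \ref{lem:gauss} and \eqref{eq:test}, for $1\leq v\leq2$,
\[
Q(n^{-3/2})/\log n\lesssim\ch_X(B_2^n)\leq D\,\Ex|X|\leq Dn^{1/v}\|\xi\|_v.
\]
So $\xi\in L_v$ implies $\xi\in L_{v'}$ for all $v'<3v/2$. Using this with $v=1$ and then with $v=7/5$, we get $\xi\in L_2$.

Suppose now that $\xi$ has no finite moment of order greater than $4$. Fix $\tau\in(0,1/2)$ and let $\theta=n^{-2-\tau}$, $k=\lceil n^{1-\tau}\rceil$. Since $(1/2+\tau/8)/(2+\tau)<1/4$, we have $Q(\theta)\geq n^{1/2+\tau/8}$ for infinitely many $n$. Take such an $n$, large in terms of $\tau$.

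With positive probability a standard Gaussian $n\times k$ matrix $\Gamma$ has least singular value at least $\sqrt n/2$, while all its $k\times k$ submatrices have norm at most $C\sqrt{k\log n}$. The latter follows from Gaussian concentration and a union bound over at most $n^k$ submatrices. Then $A:=\Gamma(\Gamma^T\Gamma)^{-1/2}$ satisfies $A^TA=\mathrm{Id}$ and
\begin{equation}\label{eq:sparse}
|A^Ts|\leq n^{-\tau/3}|s|\quad\mbox{if $s$ has at most $k$ nonzero coordinates.}
\end{equation}
We claim that $|A^Ts_j|\lesssim\sqrt\tau\,w_k(j)$ for all $j$.

If $j\leq n^{1+2\tau}$, then Lemma \ref{lem:adm} i) and \eqref{eq:sparse} give $|A^Ts_j|\lesssim(\log ej)^{-1/2}$. This is at most $(k/j)(\log ek)^{-1/2}$ for $j\leq k$, while for $k<j\leq n^{1+2\tau}$ we have $\log(ej/k)\lesssim\tau\log(ej)$.

If $n^{1+2\tau}<j<n^4$, then $\theta kj\geq1$, so $s_j^*(k)\leq10/Q(\theta)$ by \eqref{eq:smallj}. Also $|s_j|\lesssim1$. Applying \eqref{eq:sparse} to the $k$ largest coordinates, we obtain
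\[
|A^Ts_j|\lesssim n^{-\tau/3}+\sqrt n/Q(\theta)\lesssim n^{-\tau/8},
\]
whereas $w_k(j)\gtrsim(\log n)^{-1/2}$. For $j\geq n^4$ the claim follows from \eqref{eq:largej}.

Lemma \ref{lem:gauss} gives $y\in\er^k$ with $|y|\gtrsim\sqrt{k/\tau}$ and $\sup_j|\langle s_j,Ay\rangle|\leq1$. For $T=AB_2^k$ we have $h_T(Ay)=|y|$ and $b_X(T)\leq\sqrt k\|\xi\|_2$. By \eqref{eq:test}, $D\|\xi\|_2\gtrsim\tau^{-1/2}$, which is false for small $\tau$.
\end{proof}

\section{Case II. $\ell_q^n$-balls, $1<q<2$}\label{sec:q12}

\subsection{Subexponential variables}

Here $p>2$, and $T$ need not lie in an ellipsoid with comparable $b_X$. We build $S$ from short random sums, in the spirit of Maurey's empirical method. We will use Bernstein's bound $\|Z_s\|_k\lesssim\sqrt k|s|+k\|s\|_\infty$, $k\geq1$. Together with \eqref{eq:sigma} it shows that
\begin{equation}\label{eq:GZ}
b_Z(AB_q^m)\sim_q\sigma(A)\sim_qb_G(AB_q^m).
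\end{equation}

\begin{lem}\label{lem:reduce}
Let $1<q<2$, $m\geq2$ and $T=AB_q^m\subset\er^n$. There are an orthogonal projection $P$ of rank at most $4\lceil\log m\rceil^{p+7}$ and a set $S$ such that
\[
(\mathrm{Id}-P)T\subset\conv(S\cup-S),\qquad|S|\lesssim m^{3/2},\qquad N_Z(S)\lesssim_qb_G(T).
\]
\end{lem}

\begin{proof}
Let $\sigma(A)=1$ and $k=\lceil\log m\rceil$. The matrix $\Ex\,\Theta_A\Theta_A^T$ has trace $1$. Let $P$ project onto its eigenvectors with eigenvalues above $k^{-p-7}/4$, and put $\Theta:=(\mathrm{Id}-P)\Theta_A$. By \eqref{eq:theta} the support function of $(\mathrm{Id}-P)T$ is $\|\langle\Theta,x\rangle\|_p$. Call $z\in\er^n$ \emph{good} if $|z|^2\leq4k$ and $\|z\|_\infty\leq2$.

Choose an integer $L_0=L_0(p)$ such that $L^{-2(p+1)/L}\geq e^{-1/4}$ for $L\geq L_0$. For an integer $L\in[L_0,k]$ let $l=\lceil k/L\rceil$ and $V_L:=\Theta_1+\ldots+\Theta_l$, a sum of independent copies of $\Theta$. Let $H$ be a set of values of $\Theta$ with $\Pr(\Theta\in H)\geq L^{-p-1}$.

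Condition on the event that all $\Theta_i$ lie in $H$. The $\Theta_i$ are then i.i.d., and their second moment matrix $\Sigma$ has trace at most $1$ and norm at most $k^{-6}/4$. The conditional mean of $|V_L|^2$ is at most $l+l^2\|\Sigma\|\leq2k$. The conditional probability that two summands exceed $1/k$ in modulus at a common coordinate is at most $k^2\sum_i(k^2\Sigma_{ii})^2\leq1/4$, and otherwise $\|V_L\|_\infty\leq2$. Hence
\[
\Pr(V_L\mbox{ is good and all }\Theta_i\in H)\geq\tfrac14L^{-2(p+1)k/L}\geq\tfrac14e^{-k/4}\gtrsim m^{-1/4}.
\]
There are at most $k4^m$ pairs $(L,H)$. So if we draw $\lceil Cm^{5/4}\rceil$ independent copies of each $V_L$, then with positive probability the above event occurs at least once for every pair. Fix such an outcome. Let $S'$ consist of the good samples and of all values of $\Theta$, which are good as well. Then $|S'|\lesssim m^{3/2}$, and $N_Z(S'/k)\lesssim1$ by \eqref{eq:Nmom} and Bernstein's bound.

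Suppose that $|\langle z,x\rangle|\leq k$ for all $z\in S'$. Then $|\langle\Theta,x\rangle|\leq k$. Moreover $\Pr(\langle\Theta,x\rangle>L)<L^{-p-1}$ for all integers $L\in[L_0,k]$, since otherwise some good sample $z$ would satisfy $\langle z,x\rangle>lL\geq k$. As $\Theta$ is symmetric, $\|\langle\Theta,x\rangle\|_p\leq C(p)$. So we may take $S=C(p)S'/k$.
\end{proof}

\begin{thm}\label{thm:q12}
Let $X_1,\ldots,X_n$ be independent, centered and satisfy $\|X_i\|_v\leq\lambda v\,\Ex|X_i|$ for $v\geq1$. For every $1<q<2$ and every $n\times n$ matrix $A$, the set $T=AB_q^n$ is contained in $\conv(S)$ for some $S$ with $|S|\leq10n^2$ and
\[
M_X(S)\lesssim_{q,\lambda}b_X(T).
\]
\end{thm}

\begin{proof}
We have $Q_{X_i}(\theta)\leq e\lambda\log(e/\theta)$, that is, $X\preceq e\lambda Z$. By \eqref{eq:sigma} and \eqref{eq:GZ} it suffices to find $S$ with $N_Z(S)\lesssim_qb_G(T)$. For $n\leq n_0(q)$ the set $\{\pm nAe_j\colon j\leq n\}$ works, so let $n$ be large.

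Lemma \ref{lem:reduce} applied to $T$ gives $P_1$ and $S_1$. By \cite{BLM}, for $p>2$ every $d$-dimensional subspace of $L_p$ is $2$-isomorphic to a subspace of $\ell_p^m$ with $m\leq C(p)d^p$. Applying this to the range of $(P_1A)^T$ in $\ell_p^n$, we find $T_1=A_1B_q^m$ with
\[
P_1T\subset T_1\subset2P_1T,\qquad 2\leq m\leq(\log n)^{C(p)}\leq n.
\]
Lemma \ref{lem:reduce} applied to $T_1$ gives $P_2$ and $S_2$. The set $T_2:=P_2T_1$ spans a space $F$ of dimension $d\lesssim_q(\log\log n)^{p+7}$, so $5^d\leq n$. Orthogonal projections do not increase $b_G$, hence $b_Z(T_2)\lesssim_qb_G(T_2)\leq b_G(T_1)\leq2b_G(T)$.

By Talagrand's theorem \cite{Ta}, in the form given in \cite[Section 2.1]{La}, there are vectors $s_j$ with
\[
T_2\subset\overline{\conv}\{\pm s_j\colon j\geq1\},\qquad\|Z_{s_j}\|_{\log(e+j)}\leq R:=Cb_Z(T_2).
\]
They are multiples of differences of points of $T_2$, so they lie in $F$. Those with $j>n$ belong to $\{s\in F\colon\|Z_s\|_{\log n}\leq R\}$. This ball has a $\frac12$-net $\mathcal N$ of size at most $5^d\leq n$, and it is contained in $2\conv(\mathcal N)$. Put $S_3:=\{s_1,\ldots,s_n\}\cup2\mathcal N$. Then $N_Z(S_3)\lesssim R$ by \eqref{eq:Nmom}.

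Since $T\subset(\mathrm{Id}-P_1)T+(\mathrm{Id}-P_2)T_1+T_2$, the set $S:=3\bigcup_{i\leq3}(S_i\cup-S_i)$ has the required properties, and $|S|\leq Cn^{3/2}\leq10n^2$.
\end{proof}

\subsection{Necessity of exponential moments}

Let the $X_i$ be i.i.d. copies of $\xi$, $Q=Q_\xi$ and $U(\ell):=Q(e^{-\ell})$. This time the test point in \eqref{eq:test} is a sparse vector of signs.

\begin{lem}\label{lem:signs}
Let $1\leq a\leq\ell\leq\log n$, $\Lambda:=U(\ell)/\ell$ and $\theta:=e^{-a}/(1+\Lambda^2)$, and assume that $\theta n\geq16$. For every admissible $(s_j)$ there is $y\in\{-1,0,1\}^n$ with at least $\theta n/4$ nonzero coordinates such that $\sup_j|\langle s_j,y\rangle|\lesssim1/(\Lambda a)$.
\end{lem}

\begin{proof}
Let $I$ be the set of $i$ such that $|s_j(i)|\leq5/(\Lambda\ell)$ for all $j$. Summing Lemma \ref{lem:adm} ii) over $j$, we get $|I|\geq n-e^\ell/2\geq n/2$. Put $L_j=\log(ej)$. We split the restriction of $s_j$ to $I$ into disjointly supported parts $s_j',s_j''$ such that
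\begin{equation}\label{eq:split}
\|s_j'\|_1\leq\frac2{\Lambda\ell},\qquad\|s_j''\|_\infty\lesssim\frac1{\Lambda L_j},\qquad\Lambda^2|s_j''|^2\lesssim\frac{1+\Lambda^2}{L_j}.
\end{equation}
If $\log j<2\ell$, the first two bounds hold with $s_j'=0$. Otherwise let $s_j'$ carry the $\lfloor\log j/(2\ell)\rfloor$ largest coordinates and use Lemma \ref{lem:adm} iii). By part i),
\[
|s_j''|^2=\langle s_j,s_j''\rangle\lesssim\|s_j''\|_\infty+|s_j''|L_j^{-1/2},
\]
so the third bound follows from the second.

Let $y_i$, $i\in I$, be independent, equal to each of $\pm1$ with probability $\theta/2$ and to $0$ otherwise. Let $y_i=0$ for $i\notin I$, and $x:=c_1\Lambda ay$ with a small absolute constant $c_1$. Then $|\langle s_j',x\rangle|\leq1/2$, and the coordinates of $z:=8L_jc_1\Lambda as_j''$ are at most $a/2$ in modulus. Using $\cosh t-1\leq t^2e^{|t|}$ and \eqref{eq:split}, we get
\[
\Ex e^{8L_j\langle s_j'',x\rangle}\leq\exp(\theta e^{a/2}|z|^2)\leq\exp(Cc_1^2a^2e^{-a/2}L_j)\leq e^{L_j}.
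\]
Therefore $\sum_j\Pr(|\langle s_j'',x\rangle|>1/2)\leq2\sum_j(ej)^{-3}<1/4$. By Chebyshev's inequality $y$ has at least $\theta n/4$ nonzero coordinates with probability at least $1/2$. So some realization has both properties.
\end{proof}

\begin{prop}\label{prop:necexp}
Let $1<q<2$ and let $\xi$ be centered, with a finite moment of some order $v'>2$. If $\Ex e^{\delta|\xi|}=\infty$ for all $\delta>0$, then $\ch_X(B_q^n)/b_X(B_q^n)\to\infty$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $\Lambda_n:=\max_{1\leq\ell\leq\log n}U(\ell)/\ell$. Then $1\leq\Lambda_n\leq n^{1/v'}\|\xi\|_{v'}$ and $Q(t)\leq\Lambda_n\log(e/t)$ on $[1/n,1]$. In particular $\Lambda_n\to\infty$, as $\xi$ has no exponential moment. For large $n$, Lemma \ref{lem:signs} with $a=1$ and \eqref{eq:test} give
\[
\ch_X(B_q^n)\gtrsim n^{1/p}\Lambda_n^{1-2/p}.
\]
Fix $2<v<\min\{p,v'\}$. On $[1/n,1]$ we have $Q^p\leq\Lambda_n^{p-v}f$, where $f(t):=\|\xi\|_{v'}^vt^{-v/v'}\log^p(e/t)$ is decreasing and integrable on $(0,1]$. Write $|X_i|=\xi^*(\omega_i)$ with $\omega_i$ uniform, and separate the coordinates with $\omega_i\leq1/n$. This yields
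\[
b_X(B_q^n)\leq Q(1/n)+\Big(n\int_{1/n}^1Q^p\Big)^{1/p}\leq2\Big(n\int_0^1f\Big)^{1/p}\Lambda_n^{1-v/p}.
\]
So the ratio is at least a constant multiple of $\Lambda_n^{(v-2)/p}$.
\end{proof}

\section{Case III. Arbitrary sets}\label{sec:all}

Lata{\l}a deduced from John's theorem that under \eqref{eq:4+} the loss for any $T$ is at most of order $\sqrt n$, and asked whether this can be improved. The possible gain is exactly $\sqrt{\log n}$. Our lower bound, like that of \cite{HW}, uses a random index set and a count of the possible coverings.

\begin{thm}\label{thm:all}
Let $X_1,\ldots,X_n$ be independent, centered and satisfy \eqref{eq:weak} with $2<r\leq8$. Then for every bounded symmetric $T\subset\er^n$,
\[
\ch_X(T)\lesssim_{r,\lambda}\kappa_r(n)\sqrt{\frac n{\log n}}\;b_X(T).
\]
For Pareto variables of order $r$ the reverse inequality holds for some finite symmetric $T\neq\{0\}$.
\end{thm}

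\begin{proof}
Put $\kappa=\kappa_r(n)$ and let $b_X(T)=1$. Then $b_\varepsilon(T)\leq1$, and $T\subset CB_2^n$ by Khintchine's inequality. Talagrand's minoration for Bernoulli processes \cite[Theorem 4.15]{LT} states that for any $\eta>0$ such a set is covered by at most $\exp(C/\eta^2)$ translates of $CB_1^n+\eta B_2^n$. Hence
\[
T\subset T_0+CB_1^n+C(\log n)^{-1/2}B_2^n,\qquad T_0\subset T,\quad|T_0|\leq n.
\]
Lemma \ref{lem:FN} gives $N_X(T_0\cup\{e_1,\ldots,e_n\})\lesssim_{r,\lambda}n^{1/r}\lesssim_r\sqrt{n/\log n}$, and Theorem \ref{thm:q2} gives $\ch_X(B_2^n)\lesssim_{r,\lambda}\kappa\sqrt n$. The upper bound follows.

For the lower bound we may assume that $n\geq n_0(r)$. Given an admissible $(s_j)$, round all coordinates towards zero to multiples of $n^{-3}$, obtaining $(\tilde s_j)$. By \eqref{eq:pareto}, $\tilde s_j=0$ for $j>n^{30}$. The body
\[
V:=\conv\{\pm\tilde s_j\colon j\geq1\}+n^{-2}B_2^n
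\]
contains all $\pm s_j$ and belongs to a fixed family of at most $(Cn^3)^{n^{31}}$ bodies. By \eqref{eq:pareto} and Lemma \ref{lem:gauss}, $h_V\lesssim_r1/\kappa$ on a set of volume at least $e^{-4n}$. So $\vol(V^\circ)\geq(c(r)\kappa)^n$. The Blaschke--Santal\'o inequality $\vol(V)\vol(V^\circ)\leq(C/n)^n$ then shows that $\Pr(G\in RV)\leq1/2$ for $R:=c(r)\kappa n$.

Let $T$ consist of $n^{32}$ independent copies of $G$ and their negatives. The probability that $T\subset RV$ for some $V$ in the family is at most $(Cn^3)^{n^{31}}2^{-n^{32}}<1/2$. Outside this event $\ch_X(T)\geq R$. The mean of $b_X(T)$ over the choice of $T$ is at most $C\sqrt{\log n}\,\Ex|X|\lesssim_r\sqrt{n\log n}$, and Markov's inequality finishes the proof.
\end{proof}

\section{Identically distributed variables}\label{sec:iid}

Let $X_1,X_2,\ldots$ be i.i.d. copies of a centered nondegenerate $\xi$. We say that $\xi$ has property $\mathrm{CH}(q)$ if there is $D<\infty$ such that $\ch_X(AB_q^n)\leq Db_X(AB_q^n)$ for all $n$ and all $n\times n$ matrices $A$.

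By Jensen's inequality, coordinate projections of $S$ do not increase $N_X(S)$. Padding with zeros, we may therefore allow rectangular matrices in this definition. Every symmetric convex body is within a factor $2$ of a polytope $AB_1^m$, so $\mathrm{CH}(1)$ is equivalent to the same bound for all bounded symmetric sets. Since $\ell_2^n$ embeds $2$-isomorphically in $\ell_p^m$ for large $m$ by Dvoretzky's theorem, we also have
\begin{equation}\label{eq:chain}
\mathrm{CH}(1)\ \Rightarrow\ \mathrm{CH}(q)\ \Rightarrow\ \mathrm{CH}(2)\qquad\mbox{for all }1\leq q\leq\infty.
\end{equation}

\begin{thm}\label{thm:iid}
Let $\xi$ be a centered nondegenerate random variable.\\
i) For $2\leq q\leq\infty$, $\mathrm{CH}(q)$ holds if and only if $\Ex|\xi|^{4+\delta}<\infty$ for some $\delta>0$.\\
ii) For $1<q<2$, $\mathrm{CH}(q)$ holds if and only if $\Ex e^{\delta|\xi|}<\infty$ for some $\delta>0$.\\
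iii) $\mathrm{CH}(1)$ holds if and only if there is $\alpha$ such that
\begin{equation}\label{eq:reg}
\|\xi\|_v\leq\alpha\frac v{v'}\|\xi\|_{v'}<\infty\quad\mbox{for all }v\geq v'\geq2.
\end{equation}
\end{thm}

\begin{proof}
Sufficiency in i) and ii) follows from Theorems \ref{thm:q2} and \ref{thm:q12}. By \eqref{eq:chain} and Proposition \ref{prop:nec4}, each property $\mathrm{CH}(q)$ forces a finite moment of order $4+\delta$. This completes i), and with Proposition \ref{prop:necexp} also ii).

Assume $\mathrm{CH}(1)$, and let $D$ be the constant for all symmetric sets. By ii) and \eqref{eq:chain}, $\Lambda_\infty:=\sup_{\ell\geq1}U(\ell)/\ell<\infty$. Fix $1\leq a\leq\ell$, define $\Lambda,\theta$ as in Lemma \ref{lem:signs}, and take $n$ large. We test the bound on $T=B_\infty^n\cap\theta nB_1^n$; similar sets were used in \cite{LaTk} for the Sudakov minoration. Lemma \ref{lem:signs} and \eqref{eq:test} give $\ch_X(T)\gtrsim\Lambda a\theta n$. On the other hand $h_T(x)\leq\theta n\xi^*(\theta)+\sum_i(|x_i|-\xi^*(\theta))_+$, so
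\[
b_X(T)\leq\theta nQ(\theta)\leq\theta n(1+\Lambda_\infty^2)U(a).
\]
Thus $U(\ell)/\ell\leq\beta U(a)/a$ for all $1\leq a\leq\ell$, where $\beta:=CD(1+\Lambda_\infty^2)$. It follows that
\[
\|\xi\|_v^v\leq\int_0^\infty U(\ell)^ve^{-\ell}\,d\ell\leq U(v)^v\Big(1+\frac{\beta^v\Gamma(v+1)}{v^v}\Big)\leq(2\beta U(v))^v.
\]
Since $U(v')\leq e\|\xi\|_{v'}$, we obtain \eqref{eq:reg} with $\alpha=2e\beta^2$.

Conversely, assume \eqref{eq:reg}. By \cite[Section 3]{LaTk} one can couple $\xi$ with a symmetric variable $\eta$ with log-concave tails so that $|\xi|\leq|\eta|\leq C(\alpha)\max\{|\xi|,1\}$. If $Y$ has i.i.d. coordinates distributed as $\eta$, then $X\preceq Y\preceq2C(\alpha)X$. For such $Y$, \cite[Corollary 1.3]{HWW} provides vectors $s_j$ with $T-T\subset\conv\{\pm s_j\colon j\geq1\}$ and $\|Y_{s_j}\|_{\log(e+j)}\lesssim b_Y(T)$. By \eqref{eq:Nmom}, $\ch_X(T)\lesssim b_Y(T)\lesssim_\alpha b_X(T)$.
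\end{proof}

\section{Final remarks and open problems}

The paper \cite{La} ends with four questions. Proposition \ref{prop:necexp} gives a negative answer to the first, on $B_q^n$ with $1<q<2$, and Theorem \ref{thm:all} settles the second. The third asks whether some heavy-tailed variables satisfy the reverse bound for all sets; by Theorem \ref{thm:iid} no i.i.d. sequence does. The fourth, on Weibull variables, was answered in \cite{HW}, and Proposition \ref{prop:necexp} shows that the balls $B_q^n$, $1<q<2$, are already counterexamples. We leave the following problems open.

\begin{itemize}
\item What is the exact order of the largest ratio $\ch_X(T)/b_X(T)$ over $T=AB_q^n$, $1<q<2$, under \eqref{eq:weak}?
\item Is there a two-sided formula for $\ch_X(T)$ in geometric terms, valid for all $T$, when the $X_i$ are Pareto or Weibull?
\end{itemize}

\end{document}
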